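\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\E}{{\mathbb{E}}\,}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{Square-root cancellation in the spectral radius of Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every square non-negative matrix $A$ admits a matrix of signs $S$ for which
$\rho(S\circ A)\le C\rho(A\circ A)^{1/2}$, where $\rho$ is the spectral radius,
$\circ$ the Hadamard product and $C$ an absolute constant. More generally, a
random matrix with independent, centred, finitely supported entries and variance
matrix $V$ has an outcome with spectral radius at most $C\rho(V)^{1/2}$.
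It follows that every directed graph with spectral radius $\lambda$ has an
infinite tower of 2-lifts whose new eigenvalues have modulus at most
$C\sqrt\lambda$, however irregular its degrees are.
\end{abstract}
\end{frontmatter}

Throughout, $\rho(A)$ is the spectral radius of a square matrix $A$, and
$A\circ B$ is the Hadamard product, with entries $A_{ij}B_{ij}$. Non-negativity
of matrices and inequalities between vectors are understood entrywise. A
\emph{sign matrix} has all its entries in $\{-1,1\}$, and $J$ is the all-ones
matrix.

Settling a conjecture of X.~Zhan, Audenaert \cite{Aud} showed that non-negative
matrices satisfy
\begin{equation}\label{eq:aud}
\rho(A\circ B)\le\rho((A\circ A)(B\circ B))^{1/2}\le\rho(AB).
\end{equation}
In his proof $\rho(AB)$ arises from a sum over pairs of walks, and the middle
term from the pairs in which the two walks coincide. The second inequality
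holds because the other pairs contribute non-negative terms. Once signs are
attached to the entries, those terms can cancel. One is thus led to ask whether
suitable signs always bring the spectral radius down to the size of the middle
term. For a single matrix, the question is whether $\rho(S\circ A)$ can be made
as small as a constant times $\rho(A\circ A)^{1/2}$.

Two lines of work answer this in special cases. For large dense matrices with
entries of comparable size, random signs suffice; see Alt, Erd\H{o}s and
Kr\"uger \cite{AEK}. The other line starts from the signing problem of Bilu and
Linial \cite{BL} for undirected graphs and its solution in the bipartite case by
Marcus, Spielman and Srivastava \cite{MSS1}. Their work on the Kadison--Singer
problem \cite{MSS2} provides signs for which the operator norm of $S\circ A$ is
at most the largest Euclidean norm of a row of $A$ plus the largest Euclidean
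norm of a column. For later developments see \cite{KLS,JSS,Bei}. These are
bounds on norms, and we shall see below that the norm can exceed
$\rho(A\circ A)^{1/2}$ by an arbitrarily large factor, whatever the signs.

We answer the question for all matrices, and for entries with arbitrary finitely
supported distributions. In what follows $C=1400$.

\begin{theorem}\label{th:main}
Let $X$ be a random $n\times n$ complex matrix whose entries are independent,
have mean zero and take finitely many values. Put $V_{ij}=\E|X_{ij}|^2$. Then,
with positive probability,
$$
\rho(X)\le C\,\rho(V)^{1/2}.
$$
\end{theorem}

\begin{corollary}\label{co:sign}
For $n\times n$ non-negative matrices $A$ and $B$ there are sign matrices $S$,
$S_1$ and $S_2$ such that
\begin{align*}
\rho(S\circ A)&\le C\,\rho(A\circ A)^{1/2},\\
\rho((S_1\circ A)(S_2\circ B))&\le C^2\rho((A\circ A)(B\circ B))^{1/2}.
\end{align*}
\end{corollary}

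Indeed, it is enough to put independent uniform signs on the entries of $A$ and
of $\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$, respectively.

\begin{corollary}\label{co:lift}
Every finite directed graph with adjacency matrix $A$, loops and multiple arcs
being allowed, has an infinite tower of 2-lifts in which all new eigenvalues
have modulus at most $C\rho(A)^{1/2}$.
\end{corollary}

Here we let $X_{ij}$ be a sum of $A_{ij}$ independent uniform signs, so that
$V=A$. Each outcome defines a 2-lift with adjacency matrix
$\frac12\left(\begin{smallmatrix}A+X&A-X\\A-X&A+X\end{smallmatrix}\right)$, which
is similar to $A\oplus X$. The new eigenvalues are those of $X$. Since
$|X_{ij}|\le A_{ij}$, the lift again has spectral radius $\rho(A)$, and the
construction can be repeated.

A few examples show what the theorem cannot be replaced by. Let $A$ be indexed
by $0,1,\ldots,n$, with $A_{0j}=A_{j0}=n^{-1/4}$ for $j\ge1$ and zeros elsewhere.
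Then $\rho(A\circ A)=1$. After any signing and any diagonal similarity, the
Euclidean norms of row $0$ and column $0$ have product at least $\sqrt n$, so the
operator norm is at least $n^{1/4}$. Hence Corollary \ref{co:sign} is not a
rescaled norm bound, and $S$ cannot be required to be symmetric when $A$ is.

Typical signs do not work either: in a direct sum of very many $d\times d$
copies of $J$, some copy will most likely receive only plus signs. Nor is one
sign per row enough. For $A=I+n^{-1/2}J$ we have $\rho(A\circ A)\le4$. If
$\Sigma$ is diagonal with entries $\pm1$, then $n-2$ of the eigenvalues of
$\Sigma A$ are $\pm1$, while $\trace(\Sigma A)^2\ge n+2\sqrt n$. Therefore
$\rho(\Sigma A)\ge n^{1/4}$.

The bound has the right order even for some matrices whose entries are all
negligible compared with it. Let $Y$ be an $n\times n$ matrix of independent
standard real Gaussians. By \cite{BZ}, the eigenvalue distribution of
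$Y/\sqrt n$ satisfies a large deviation principle with speed $n^2$ and rate
$\frac12\int|z|^2d\mu-\frac12\iint\log|z-w|\,d\mu\,d\mu$ plus a constant. For a
small fixed $c>0$ and large $n$, the event $\rho(Y)\le c\sqrt n$ thus has
probability at most $e^{-n^2}$. Put $A_{ij}=|Y_{ij}|$. The expected number of
sign matrices with $\rho(S\circ A)\le c\sqrt n$ is at most $2^{n^2}e^{-n^2}$. So
with high probability there are none, although $\rho(A\circ A)\le2n$ and all
entries are $O(\sqrt{\log n})$. On the other hand, our value of $C$ is surely
much too large, and we do not determine the best one.

\bigskip

We turn to the proof of Theorem \ref{th:main}. The indices will be sorted into
levels by the size of the corresponding entries of the Perron vectors of $V$,
and eliminated from $I-zX$ one level at a time, starting from the lowest. The
Schur complement on a single level can be controlled in norm. The difficulty is
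that the number of levels is unbounded, so we cannot afford to lose a constant
factor at each of them.

The one deep ingredient is the following result. For matrices of rank one it is
the theorem of Marcus, Spielman and Srivastava \cite{MSS2}. The extension to
arbitrary rank is due to Cohen \cite{Coh} and Br\"and\'en \cite{Bra}; see also
\cite{Bow}.

\begin{lemma}\label{le:mss}
Let $M_1,\ldots,M_m$ be independent random positive semidefinite matrices, each
taking finitely many values. If $\|\sum_a\E M_a\|\le1$ and
$\E\trace M_a\le\epsilon$ for all $a$, then
$\|\sum_aM_a\|\le(1+\sqrt\epsilon)^2$ with positive probability.
\end{lemma}

To treat all $|z|\le1$ at once, we work over the Hilbert space $\HH$ of power
series $f=\sum_{k\ge0}f^{(k)}z^k$ with
$$
\|f\|^2=\sum_{k\ge0}(k+1)^2|f^{(k)}|^2<\infty.
$$
The same formula, with $|\cdot|$ the Euclidean norm, defines the norm of a
vector over $\HH$. We have $\|zf\|\le2\|f\|$ and
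\begin{equation}\label{eq:l1}
\sum_k|f^{(k)}|\le\kappa\|f\|,\qquad\kappa=\pi/\sqrt6<3/2.
\end{equation}
For a matrix $F$ over $\HH$, we write $F_l$ for its $l$th row, and $r(F)$ for the
maximum of $\|\xi F\|$ over constant row vectors $\xi$ of length one. Let $\mn F$
be the larger of the operator norms of the maps $y\mapsto yF$ and $y\mapsto yF^T$
on row vectors over $\HH$, and let $F^\dagger$ be the Hilbert space adjoint of
$y\mapsto yF$. In particular, a row vector $d$ has an adjoint $d^\dagger$, which
maps row vectors to $\HH$, and the $l$th coordinate of $F^\dagger x$ is
$F_l^\dagger x$.

\begin{lemma}\label{le:alg}
Let $F$ be a matrix over $\HH$ and $r=\max\{r(F),r(F^T)\}$. Then
$r\le\mn F\le3r$. Moreover, every row vector $d$ with as many entries as a row
of $F$ satisfies
\begin{equation}\label{eq:hankel}
\sum_l\|d^\dagger F_l\|^2\le9\,\mn F^2\|d\|^2.
\end{equation}
\end{lemma}
\textit{Proof.}
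Clearly $r\le\mn F$. Note that $\|f\|$ is the $L^2$ norm of $(zf)'$ on the unit
circle, and that
$$
(zyF)'=(zy)'F+\sum_kz^k\,y^{(k)}zF'.
$$
By (\ref{eq:l1}), the matrix $F(z)$ has operator norm at most $\kappa r$ for
$|z|\le1$, so the first term has $L^2$ norm at most $\kappa r\|y\|$. The second
has $L^2$ norm at most $\sum_kr|y^{(k)}|\le\kappa r\|y\|$. The same applies to
$F^T$, whence $\mn F\le3r$.

For (\ref{eq:hankel}) we expand $d^\dagger F_l$ in the orthonormal basis
$z^k/(k+1)$. As $l$ varies, the $k$th coefficients form the column vector
$$
\sum_m\frac{(m+k+1)^2}{k+1}F^{(m+k)}(d^{(m)})^*=\phi_k+\psi_k,
$$
where
\begin{align*}
\phi_k&=\sum_m(m+k+1)F^{(m+k)}(d^{(m)})^*,\\
\psi_k&=\frac1{k+1}\sum_m(m+k+1)F^{(m+k)}\,m\,(d^{(m)})^*.
\end{align*}
The triangle inequality in $m$ gives
$(\sum_k|\phi_k|^2)^{1/2}\le\sum_m\|F(d^{(m)})^*\|\le\kappa r\|d\|$. For a
constant row vector $\xi$, the Cauchy--Schwarz inequality gives
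$|\xi\psi_k|\le\|\xi F\|\,\|d\|/(k+1)$, so that
$(\sum_k|\psi_k|^2)^{1/2}\le\kappa r\|d\|$ as well.
\qed

Thus $\mn\cdot$ is a complete norm. Directly from its definition, it is
submultiplicative, invariant under transposition, equal to the operator norm on
constant matrices, and no larger on a submatrix than on the whole matrix. Also
$\mn{zF}\le2\mn F$, and a block row satisfies
$\mn{(F\;\;G)}^2\le\mn F^2+\mn G^2$.

We shall use Lemma \ref{le:mss} in the following form, which controls this norm
together with any finite number of scalar quantities.

\begin{lemma}\label{le:sel}
Let $Z$ be a random complex matrix with independent, centred, finitely supported
entries of variances $v_{aj}$, and put $\Omega=\diag(\sum_av_{aj})_j$. Let $F$ be
a fixed matrix over $\HH$. For each row index $a$ and each $u$ in a finite set,
let $g_{au}\ge0$ be a function of the row $Z_a$. Suppose that $\tau,\delta>0$,
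that $\mn{\Omega^{1/2}F}\le\tau$, and that for every $a$
$$
\sum_jv_{aj}\|F_j\|^2\le\tau^2,\qquad\sum_u\E g_{au}\le\delta.
$$
Then with positive probability $\mn{ZF}\le9\tau$ and, for all $u$,
$$
\sum_ag_{au}\le8\Big(\sum_a\E g_{au}+\delta\Big).
$$
\end{lemma}
\textit{Proof.}
The vectors $d_a=Z_aF$ lie in the complex span of the rows of $F$, which is
finite-dimensional. Let $P_a$ be the operator
$x\mapsto\langle x,d_a\rangle d_a$ on this span, and put
$P'_a=\sum_k(k+1)^2(d_a^{(k)})^*d_a^{(k)}$. Then
$$
\Big\|\sum_aP_a\Big\|=r(ZF)^2,\qquad\Big\|\sum_aP'_a\Big\|=r((ZF)^T)^2.
$$
As the entries of $Z$ are uncorrelated, the expectations of these two sums have
norms $r(\Omega^{1/2}F)^2$ and $r((\Omega^{1/2}F)^T)^2$, both at most $\tau^2$.
Each of $P_a$ and $P'_a$ has trace $\|d_a\|^2$, whose mean is
$\sum_jv_{aj}\|F_j\|^2\le\tau^2$. With $m_u=\sum_a\E g_{au}$, Lemma \ref{le:mss}
therefore applies to
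$$
M_a=\tau^{-2}P_a\oplus\tau^{-2}P'_a\oplus
\diag\Big(\frac{g_{au}}{m_u+\delta}\Big)_u
$$
with $\epsilon=3$. Since $(1+\sqrt3)^2<8$ and $3\sqrt8<9$, Lemma \ref{le:alg}
gives the claim.
\qed

\textit{Proof of Theorem \ref{th:main}.}
Put $\delta=420^{-2}$. We show that if $\rho(V)<\delta/10$, then some outcome has
$\rho(X)<1$. This suffices: since $C^{-2}<\delta/10$, it applies to $X/(C\lambda)$
for every $\lambda>\rho(V)^{1/2}$, and there are only finitely many outcomes.

The row sums and column sums of $(\frac{\delta}{10}I-V)^{-1}$ form positive
vectors $x$ and $p$ with $Vx\le\frac\delta{10}x$ and $V^Tp\le\frac\delta{10}p$.
Replace $X$ by $\Delta^{-1}X\Delta$, where $\Delta=\diag((x_i/p_i)^{1/4})$. Then
$V$ becomes $\Delta^{-2}V\Delta^2$, and both inequalities hold for the single
vector $(\sqrt{x_ip_i})_i$. Rounding its entries down to integer powers of $10$,
we obtain a vector $q$ with
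\begin{equation}\label{eq:q}
Vq\le\delta q,\qquad V^Tq\le\delta q.
\end{equation}
We write $Q=\diag(q)$, restricted to whichever index set is needed. The
situation is now symmetric under transposition. A tilde will mark the quantity
obtained by using $X^T$ and $V^T$ in place of $X$ and $V$.

For an integer $h$, let $L=\{i:q_i<10^h\}$. Suppose that the entries of the block
$X_{LL}$ have been fixed, and that $R=(I-zX_{LL})^{-1}$ has its entries in $\HH$.
Define
$$
T=10^{-h}Q^{1/2}RQ^{1/2},\qquad y_l=R_lQ^{1/2}\quad(l\in L),
$$
and let $t$ be the diagonal matrix with entries
$$
t_j=1+\frac1{\delta q_j}\sum_{u\notin L}V_{ju}q_u\quad(j\in L).
$$
By (\ref{eq:q}), $1\le t_j\le2$. To each index $u\notin L$ we attach the
potential
$$
\Phi_u=\sum_{l\in L}V_{ul}
\left(\|y_lt^{1/2}\|^2+\|T^\dagger(y_lt)\|^2\right).
$$
We prove by induction on $h$ that the entries of $X_{LL}$ can be given values of
positive probability such that $R$ has its entries in $\HH$, $\mn T\le1$, and
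\begin{equation}\label{eq:ind}
\Phi_u\le50\sum_{l\in L}V_{ul}q_l+50\,\delta\,10^h\qquad(u\notin L),
\end{equation}
together with the corresponding inequality for $\tilde\Phi_u$. For very negative
$h$ the set $L$ is empty and there is nothing to prove. For large $h$ it contains
all indices. Then (\ref{eq:l1}) shows that $I-zX$ is invertible for all
$|z|\le1$, which means that $\rho(X)<1$.

In passing from $h$ to $h+1$ we may assume $h=0$, after multiplying $q$ by
$10^{-h}$. Let $N=\{a:q_a=1\}$, and use primes for the objects belonging to
$L'=L\cup N$. We have to choose the blocks $X_{NL}$, $X_{LN}$ and $X_{NN}$, any of
which may be empty. From (\ref{eq:q}) and (\ref{eq:ind}) we get, for $j\in L$ and
$a\in N$,
\begin{equation}\label{eq:basic}
\sum_{u\notin L}V_{uj}\le\delta q_j,\qquad
\sum_{u\notin L}V_{ju}\le\delta q_j,\qquad
\Phi_a,\tilde\Phi_a\le100\,\delta.
\end{equation}
On $L$ we have $t'=t-s$, where $s$ is diagonal with entries
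$s_j=(\delta q_j)^{-1}\sum_{a\in N}V_{ja}\in[0,1]$. Put
$$
D=zX_{NL}RQ^{1/2},\qquad U=zQ^{1/2}RX_{LN},\qquad W=z^2X_{NL}RX_{LN},
$$
so that $\tilde D=U^T$. For $u\notin L$ put
\begin{align*}
\sigma_u&=\sum_{l\in L}V_{ul}\|y_ls^{1/2}\|^2,&
\beta_u&=\sum_{l\in L}V_{ul}\|zR_lX_{LN}\|^2,\\
\eta_u&=\sum_{l\in L}V_{ul}\|T^\dagger(y_lt)\|^2,&
\gamma_u&=\sum_{l\in L}V_{ul}\|D^\dagger(y_lt')\|^2.
\end{align*}
The numbers $\sigma_u$ and $\eta_u$ are already fixed, and $\Phi_u$ will lose
almost all of them in this step. They pay for the random quantities $\beta_u$ and
$\gamma_u$, by which $\Phi_u$ can grow.

We first estimate some expectations. Since the entries are independent and
centred,
$$
\E\|zR_lX_{LN}\|^2=\sum_{j\in L,\,a\in N}V_{ja}\|zR_{lj}\|^2
\le4\delta\|y_ls^{1/2}\|^2.
$$
The rows of $D$ are $D_a=\sum_{j\in L}X_{aj}zy_j$, and those of $T$ are
$q_j^{1/2}y_j$. So for any fixed row vector $x$, by (\ref{eq:basic}),
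$$
\E\|D^\dagger x\|^2\le4\sum_{a\in N,\,j\in L}V_{aj}\|y_j^\dagger x\|^2
\le4\delta\|T^\dagger x\|^2.
$$
Take $x=y_lt-y_ls$ and use $\|T^\dagger(y_ls)\|\le\|y_ls^{1/2}\|$. We obtain
\begin{equation}\label{eq:mean}
\E\beta_u\le4\delta\sigma_u,\qquad\E\gamma_u\le8\delta(\sigma_u+\eta_u).
\end{equation}
Furthermore, for $a\in N$,
\begin{equation}\label{eq:row}
\E\|D_a\|^2=\sum_{j\in L}V_{aj}\|zy_j\|^2\le4\Phi_a\le400\,\delta.
\end{equation}

Both $\gamma_u$ and $\tilde\beta_u$ are sums over $a\in N$ of terms that depend
only on row $a$ of $X_{NL}$, namely
$$
\gamma_{au}=\sum_{l\in L}V_{ul}\|D_a^\dagger(y_lt')\|^2,\qquad
\tilde\beta_{au}=\sum_{l\in L}V_{lu}q_l^{-1}\|D_{al}\|^2.
$$
Sum over $u$ using (\ref{eq:basic}), and apply (\ref{eq:hankel}) to the matrix
$Tt'$, for which $\mn{Tt'}\le2$. This gives
$$
\sum_{u\notin L}(\gamma_{au}+\tilde\beta_{au})
\le\delta\sum_{l\in L}\|D_a^\dagger(Tt')_l\|^2+\delta\|D_a\|^2
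\le37\,\delta\|D_a\|^2,
$$
and hence, by (\ref{eq:row}),
\begin{equation}\label{eq:trace}
\sum_{u\notin L}\E(\gamma_{au}+\tilde\beta_{au})\le14800\,\delta^2\le\delta.
\end{equation}
By symmetry, the transposed versions of (\ref{eq:mean})--(\ref{eq:trace}) hold
too.

We now make the three choices. First apply Lemma \ref{le:sel} to $Z=X_{NL}$ and
$F=zRQ^{1/2}$, with all the $\gamma_{au}$ and $\tilde\beta_{au}$ as the functions
$g$. By (\ref{eq:basic}), $\mn{\Omega^{1/2}F}\le2\sqrt\delta\,\mn T$, so
(\ref{eq:row}) and (\ref{eq:trace}) allow $\tau=20\sqrt\delta$. We fix an outcome
of $X_{NL}$ with $\mn D\le180\sqrt\delta\le1$ and
\begin{equation}\label{eq:sel}
\gamma_u\le64\,\delta(\sigma_u+\eta_u)+8\delta,\qquad
\tilde\beta_u\le32\,\delta\tilde\sigma_u+8\delta\qquad(u\notin L).
\end{equation}
For $a\in N$ we have $\tilde\sigma_a\le\tilde\Phi_a\le100\,\delta$, and therefore
$\tilde\beta_a\le9\delta$.

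Next apply Lemma \ref{le:sel} to $Z=(X_{LN})^T$ and the block row
$$
F=\big(zR^TQ^{1/2}\quad zQ^{-1/2}D^T\big),
$$
with the $\tilde\gamma_{au}$ and $\beta_{au}$ as the functions $g$. Here
$ZF=(U^T\;\;W^T)$, and
\begin{gather*}
\mn{\Omega^{1/2}F}\le2\sqrt\delta\,\mn{(T^T\;\;D^T)}\le3\sqrt\delta,\\
\sum_{j\in L}V_{ja}\|F_j\|^2\le4\tilde\Phi_a+4\tilde\beta_a\le436\,\delta.
\end{gather*}
So we can take $\tau=21\sqrt\delta$. We fix an outcome of $X_{LN}$ for which
$\mn U$ and $\mn W$ are at most $189\sqrt\delta\le1$ and the transposed version of
(\ref{eq:sel}) holds.

Finally, Lemma \ref{le:sel} with $Z=X_{NN}$, $F=zI$, $\tau=2\sqrt\delta$ and no
functions $g$ gives an outcome with $\mn{zX_{NN}}\le18\sqrt\delta$.

It remains to check the induction hypothesis for $L'$. We have
$\mn{zX_{NN}+W}\le207\sqrt\delta<1/2$. By the Neumann series,
$G=(I-zX_{NN}-W)^{-1}$ exists over $\HH$ and $\mn G\le2$. The formula for the
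inverse of a block matrix shows that
$$
R'=(R\oplus0)+BG\,(zX_{NL}R\;\;I),\qquad
B=\begin{pmatrix}zRX_{LN}\\I\end{pmatrix},
$$
has its entries in $\HH$. Moreover,
\begin{equation}\label{eq:T}
10\,T'=(T\oplus0)+K\,(D\;\;I),\qquad K=\begin{pmatrix}U\\I\end{pmatrix}G.
\end{equation}
As $\mn K\le\sqrt8$ and $\mn{(D\;\;I)}\le\sqrt2$, we get $\mn{10\,T'}\le5$. In
particular $\mn{T'}\le1$.

To estimate the new potentials, extend the vectors $y_l$ by zeros on $N$, and set
$y_l=0$ for $l\in N$. For all $l\in L'$ we then have
$$
y'_l=y_l+w_l,\qquad w_l=B_lG\,(D\;\;I),\qquad\|w_l\|^2\le8\|B_l\|^2.
$$
Since $y_l$ is supported on $L$,
$$
|\langle y_lt',w_l\rangle|=|\langle D^\dagger(y_lt'),B_lG\rangle|
\le\|D^\dagger(y_lt')\|^2+\|B_l\|^2.
$$
Expanding the square, we find
\begin{equation}\label{eq:one}
\|y'_lt'^{1/2}\|^2\le\|y_lt^{1/2}\|^2-\|y_ls^{1/2}\|^2
+2\|D^\dagger(y_lt')\|^2+18\|B_l\|^2.
\end{equation}
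For the second part of the potential, (\ref{eq:T}) gives
$$
10\,T'^\dagger(y'_lt')=T^\dagger(y_lt)-T^\dagger(y_ls)
+K^\dagger D^\dagger(y_lt')+10\,T'^\dagger(w_lt').
$$
The squared norm of a sum of four terms is at most four times the sum of their
squared norms, so
\begin{multline}\label{eq:two}
\|T'^\dagger(y'_lt')\|^2\le\frac1{25}\Big(\|T^\dagger(y_lt)\|^2
+\|y_ls^{1/2}\|^2\\
+8\|D^\dagger(y_lt')\|^2+800\|B_l\|^2\Big).
\end{multline}
Now let $u\notin L'$. Add (\ref{eq:one}) and (\ref{eq:two}), multiply by $V_{ul}$
and sum over $l\in L'$. Because $\|B_l\|=1=q_l$ for $l\in N$, the result is
$$
\Phi'_u\le\Phi_u-\frac{24}{25}(\sigma_u+\eta_u)+3\gamma_u+50\beta_u
+50\sum_{l\in N}V_{ul}q_l.
$$
By (\ref{eq:sel}) and its transposed version,
$$
3\gamma_u+50\beta_u\le1792\,\delta(\sigma_u+\eta_u)+424\,\delta,
$$
and $1792\,\delta<24/25$. Together with (\ref{eq:ind}) this yields
$$
\Phi'_u\le50\sum_{l\in L'}V_{ul}q_l+474\,\delta.
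$$
As $474<500$, this implies (\ref{eq:ind}) for $h=1$. The bounds on $D$, $U$ and
$G$ used here are symmetric under transposition, so the same computation applies
to $\tilde\Phi'_u$. The induction is complete.
\qed

\end{document}
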